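\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ow}{o_{wt}}

\begin{document}
\title[Local symmetries of finite type hypersurfaces]{A short proof of the
classification of local symmetries of finite type hypersurfaces in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kol\'a\v r's classification of local automorphism
groups of Levi degenerate hypersurfaces of finite type in $\C^2$, including
1-jet determination and linearity in normal coordinates. It uses a normal form,
written in $z,\bar z,w,\bar w$, which is preserved by all symmetries of the
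model $v=|z|^k$, even the nonlinear ones. The problem then reduces to the
binomial formula.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem of
M.~Kol\'a\v r \cite{K2}. Let $M\subseteq\C^2$ be a real analytic hypersurface
of finite type $k\ge3$ at a point. Unless $M$ is equivalent to $v=|z|^k$, its
automorphisms fixing that point are determined by their 1-jets and are linear
in formal normal coordinates. The group they form is $\R^+\oplus\Z_m$, a
circle, or a finite cyclic group.

For Levi nondegenerate hypersurfaces, such questions are studied by means of
the normal form of S.~S.~Chern and J.~Moser \cite{CM}. The counterparts of
Kol\'a\v r's theorem in that setting are due to V.~K.~Beloshapka \cite{B} and
to N.~G.~Kruzhilin and A.~V.~Loboda \cite{KL}. For degenerate points of finite
type, normal forms were constructed in \cite{K1}, separately for generic,
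tubular and circular models. Later work describes the finite groups \cite{K3},
the kernel of the Chern--Moser operator \cite{KM}, and normal forms adapted to
the symmetry algebra \cite{EKS}.

The proof in \cite{K2} starts from the three constructions of \cite{K1}. Its
main difficulty is that the nonlinear symmetries of the circular model
$v=|z|^k$ do not preserve the normal form. An automorphism of $M$ is therefore
only approximated by a symmetry of the model. The error has to be followed
through $k$ further weights, and a resonant case needs a second calculation.

We remove this difficulty by not solving the defining equation for $v$. We
keep both $w$ and $\bar w$, and eliminate $|z|^k$ instead. The image of the
Chern--Moser operator is then spanned by monomials, and the remaining monomials
span a space invariant under the whole stability group of the model. So an
automorphism of a hypersurface in this normal form is exactly a symmetry of the
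model, and one coefficient shows that it is linear. We have not found this
normal form in the literature.

The rest of the method is not new. Normalization by induction on weight comes
from \cite{CM}; for other choices of normal form conditions see \cite{Z,LS}.
The statement of Lemma \ref{ker} is known \cite{K1,KM}, and we give a short
direct proof, which writes the tubular model as $v=x^k$ as in \cite{K4}. The
idea of detecting the nonlinear parameter $k$ weights above a nonzero term is
that of \cite{K2}, which follows \cite{B,KL}. We use no result of these papers.
Apart from the standard form (\ref{M}) of a finite type hypersurface, our only
outside ingredient is the convergence of formal equivalences \cite{BER}, which
is needed in \cite{K2} as well.

Section 2 contains the facts common to all models. In Section 3 we introduce
the invariant normal form and prove linearity. Section 4 gives the
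classification, with a small correction to the value of $m$ stated in
\cite{K2} for even $k$. In Section 5 we obtain special normal forms as a
by-product.

\section{Notation and preliminaries}

We use coordinates $z=x+iy$, $w=u+iv$, and all maps fix the origin. The
variables $z,\bar z$ have weight one and $w,\bar w$ have weight $k$. Terms of
weight greater than $j$ are denoted by $\ow(j)$. A real analytic hypersurface
$M$ of finite type $k\ge3$ at the origin \cite{Kohn} is given in suitable
holomorphic coordinates by
\begin{equation}\label{M}
v=P(z,\bar z)+\ow(k),\qquad P=\sum_{j=l}^{k-l}a_jz^j\bar z^{k-j},
\end{equation}
where $P$ is real, $a_l\ne0$ and $1\le l\le\frac k2$. Its \emph{model} is
$v=P$. If $l=\frac k2$, we rescale $w$ so that $P=|z|^k$ and denote the model
by $O_k$. The stability group $H_M$ is the group of germs of biholomorphisms
preserving $M$ and the origin.

Put $\rho=v-P$. For a real formal series $N(z,\bar z,w,\bar w)=\ow(k)$, let
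$M_N$ be the formal hypersurface $\rho-N=0$. Note that $N$ may depend on $v$.
A formal map $\phi$ sends $M_N$ to $M_{N'}$ if $(\rho-N')\circ\phi$ is a
multiple of $\rho-N$. We will repeatedly use that the lowest weight part of
such a multiple is divisible by $\rho$.

By \cite[Theorem 1]{BER}, a formal holomorphic map between real analytic
hypersurfaces of finite type in $\C^2$ is convergent. Hence we may compute
$H_M$, and decide equivalence to a model, in formal coordinates.

Let $\cT$ be the group of formal maps $(z+\ow(1),\,w+\ow(k))$. For $T\in\cT$,
let $\tau(T)$ be the real part of the coefficient of $w^2$ in the second
component. Let $\Gamma$ be the group of linear maps
\[
A(z,w)=(\lambda z,rw),\qquad \lambda\in\C^*,\ r\in\R^*,\qquad
P(\lambda z,\bar\lambda\bar z)=rP(z,\bar z).
\]
Here $r=\pm|\lambda|^k$, and $\lambda$ determines $A$. The map $A$ sends
$M_{A^*N}$ to $M_N$, where $A^*N=r^{-1}N\circ A$.

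\begin{lemma}\label{fac}
Every formal equivalence from $M_N$ to $M_{N'}$ has the form $A\circ T$ with
$A\in\Gamma$ and $T\in\cT$.
\end{lemma}

\begin{proof}
Let $(f,g)$ be the map. If $g=cz^j+\ow(j)$ with $c\ne0$ and $j<k$, then
$(\rho-N')\circ(f,g)$ starts with $\im cz^j$, which is not divisible by $\rho$.
So $g=rw+cz^k+\ow(k)$ and $f=\lambda z+\ow(1)$, with $\lambda r\ne0$. Now
$\im(rw+cz^k)-P(\lambda z,\bar\lambda\bar z)$ is a constant multiple of $\rho$.
Since $P$ has no harmonic terms, $c=0$ and $(\lambda z,rw)\in\Gamma$.
\end{proof}

The same argument shows that equivalent hypersurfaces have linearly equivalent
models, so $l$ is an invariant.

A pair $X=(f,g)$ of holomorphic polynomials has weight $\mu$ if $f$ and $g$ are
homogeneous of weights $\mu+1$ and $\mu+k$. The Chern--Moser operator is
\[
LX=\im g-2\re(P_zf).
\]
If $X$ has weight $\mu>0$ and $T=\id+X+\dots$, where the dots stand for pairs
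of higher weight, then
\begin{equation}\label{var}
(\rho-N)\circ T=\rho-N+LX+\ow(k+\mu).
\end{equation}

\begin{lemma}\label{ker}
Let $X\neq0$ have weight $\mu>0$, and let $LX$ be divisible by $\rho$. Then
$l=\frac k2$ and $X$ is a real multiple of $E=(zw/l,\,w^2)$.
\end{lemma}

\begin{proof}
The assumption says that the real part of $f\partial_z+g\partial_w$ is tangent
to the model, that is,
\begin{equation}\label{tan}
\im g(z,u+iP)=2\re\big(P_z\,f(z,u+iP)\big).
\end{equation}

First we show that $f(0,w)=0$. Otherwise $f(0,w)=cw^n$ with $c\neq0$,
$n\ge1$ and $\mu=nk-1$. The coefficient of $u^n$ in (\ref{tan}) shows that
$\re(cP_z)$ is harmonic. Hence $P_{z\bar z}$ is constant in one real direction,
and is a multiple of a power of a real linear form. After scaling the variables
and adding a multiple of $z^k$ to $w$, the model becomes $v=x^k$. The vector
field keeps its weight, and now satisfies
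\[
\im g(z,u+ix^k)=kx^{k-1}\re f(z,u+ix^k).
\]
As $k\ge3$, the polynomial $\im g(z,u)$ is divisible by $x^2$. By the
Cauchy--Riemann equations $g_z(iy,u)=0$, so $g$ does not depend on $z$. Its
weight is not divisible by $k$, so $g=0$. Then $\re f(z,u+ix^k)=0$, and the
same argument gives $f=c'w^n$. But $\re c'(u+ix^k)^n=0$ forces $c'=0$, a
contradiction.

Now regard $z,\bar z,\bar w$ as independent variables, put $w=\bar w+2iP$, and
write (\ref{tan}) as
\begin{equation}\label{tanc}
g(z,w)-\bar g(\bar z,\bar w)=
2i\big(P_z\,f(z,w)+P_{\bar z}\,\bar f(\bar z,\bar w)\big).
\end{equation}
The right side is divisible by $\bar z^l$. Setting $\bar z=0$, we see that
$g=g(w)$ has real coefficients. The coefficient of $\bar z^l$ then gives
\[
zg'(\bar w)=(k-l)f(z,\bar w)+lz\bar f_{\bar z}(0,\bar w),
\]
so $f$ is linear in $z$. By homogeneity $f=czw^n$ and $g=bw^{n+1}$, where
$n\ge1$, $b$ is real and
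\[
(n+1)b=(k-l)c+l\bar c.
\]
In particular $c\ne0$. Setting $\bar w=0$ in (\ref{tanc}) gives $bP=czP_z$. So
$P$ is a monomial, and being real it equals $|z|^k$. Thus $b=lc$, the number
$c$ is real, and $(n+1)b=2b$. Hence $n=1$.
\end{proof}

Call a real polynomial of weight $k+\mu>k$ \emph{trivial} if it equals
$LX+q\rho$, with $X$ and the real polynomial $q$ of weight $\mu$. A
\emph{normal space} is a choice, in each weight above $k$, of a
$\Gamma$-invariant complement to the trivial polynomials. Normal spaces exist.
Indeed, declare the monomials in $z,\bar z,w,\bar w$ orthonormal. In each
weight $A^*$ is then a multiple of an isometry and preserves the trivial
polynomials, so we may take their orthogonal complement.

We say that $M_N$ is in \emph{normal form}, and call the coordinates
\emph{normal}, if all homogeneous parts of $N$ lie in the chosen normal space.

\begin{lemma}\label{nf}
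For any normal space, $M_N$ is taken into normal form by some $T\in\cT$. If
$l<\frac k2$, then $T$ is unique. If $l=\frac k2$, it is determined by
$\tau(T)$. In both cases $T$ determines the series of the resulting normal
form.
\end{lemma}

\begin{proof}
Suppose that $N$ is normal in weights below $k+\mu$, and let $LX+q\rho$ be its
trivial component of weight $k+\mu$. By (\ref{var}), replacing $\rho-N$ with
$(1+q)\cdot\big((\rho-N)\circ(\id+X)\big)$ removes this component and changes
no lower weight. These steps, for $\mu=1,2,\dots$, converge formally. This
proves existence.

Let $T$ and $T'$ lead to normal forms $M_{N_1}$ and $M_{N_2}$, and put
$S=T'\circ T^{-1}$. The series $D=(\rho-N_2)\circ S-(\rho-N_1)$ is a multiple
of $\rho-N_1$, so its lowest weight part is divisible by $\rho$. If $S=\id$,
then $D=N_1-N_2$. A lowest weight part of $D$ would be both normal and trivial,
so $N_1=N_2$.

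Otherwise $S=\id+X+\dots$ with $X\ne0$ of weight $\mu>0$, and
\[
D=N_1-N_2+LX+\ow(k+\mu).
\]
For the same reason as before, $N_1-N_2$ has no terms of weight below $k+\mu$.
Its part of weight $k+\mu$ is congruent to $-LX$ modulo $\rho$, so it is
trivial and vanishes too. Thus $\rho$ divides $LX$. By Lemma \ref{ker},
$l=\frac k2$ and $X=tE$ with $t\ne0$ real. Then $\tau(T')=\tau(T)+t$.
\end{proof}

\section{Linearity of local automorphisms}

\begin{prop}\label{lin}
Suppose that $M$ is not equivalent to $O_k$, and let $M_N$ be a normal form of
$M$ for any normal space. In these coordinates
\[
H_M=\{A\in\Gamma:\ A^*N=N\}.
\]
In particular, all local automorphisms are linear in normal coordinates and are
determined by their 1-jets. Moreover, $\dim H_M\le1$.
\end{prop}

The main case is $P=|z|^k$, $k=2l$, which we assume in the next two lemmas. For
$\lambda\in\C^*$ and $t\in\R$ let
\[
h_{\lambda,t}(z,w)=\left(\frac{\lambda z}{(1+tw)^{1/l}},\
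\frac{|\lambda|^kw}{1+tw}\right).
\]
These maps form a three dimensional group $G$, and $\Gamma$ is the subgroup
$t=0$. For $h=h_{\lambda,t}$ we have
$\rho\circ h=|\lambda|^k|1+tw|^{-2}\rho$. So $h$ sends $M_{h^*N}$ to $M_N$,
where
\[
h^*N=|\lambda|^{-k}\,|1+tw|^2\,N\circ h.
\]
On a monomial $\omega=z^a\bar z^bw^c\bar w^d$ this action is
\begin{equation}\label{act}
h^*\omega=\chi_\omega\,\omega\,(1+tw)^{1-\frac al-c}\,
(1+t\bar w)^{1-\frac bl-d},
\end{equation}
where $\chi_\omega=\lambda^a\bar\lambda^b|\lambda|^{k(c+d-1)}$.

Call $\omega$ \emph{reduced} if $\min(a,b)<l$. Let $\mathcal N$ consist of the
real series in the reduced monomials of weight above $k$, other than
\begin{equation}\label{out}
z^aw^c,\qquad z^aw^c\bar w,\qquad z^{l-1}\bar z^lw^c\qquad(a,c\ge0)
\end{equation}
and their conjugates.

\begin{lemma}\label{inv}
$\mathcal N$ defines a normal space and is invariant under $G$. If
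$N,N'\in\mathcal N$, then every formal equivalence from $M_N$ to $M_{N'}$ is an
element $h$ of $G$, and $N=h^*N'$.
\end{lemma}

\begin{proof}
Modulo $\rho$, every polynomial is uniquely a polynomial in $z,\bar z,u$, and
$|z|^k\equiv v$. So it is uniquely a sum of terms $z^a\bar z^bq(u,v)$ with
$\min(a,b)<l$. Since $\C[u,v]=\C[w,\bar w]$, the reduced monomials form a basis
modulo $\rho$.

The complex span of the polynomials $LX$ is spanned by the polynomials $g$ and
$z^{l-1}\bar z^lf$ and their conjugates, where $f$ and $g$ are holomorphic
monomials. For $f=z^{a+1}w^c$ we have
\[
z^{l-1}\bar z^lf\equiv z^aw^c\,\frac{w-\bar w}{2i}\pmod\rho.
\]
Hence, modulo $\rho$ and in each weight above $k$, this span has as a basis the
monomials (\ref{out}) and their conjugates. So $\mathcal N$ is a complement to
the trivial polynomials. The set of monomials allowed in $\mathcal N$ is closed
under multiplication by $w$ and by $\bar w$. By (\ref{act}), $\mathcal N$ is
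invariant under $G$.

Let $\phi=A\circ T$ be an equivalence, factored as in Lemma \ref{fac}. Put
$h=A\circ h_{1,t}$ with $t=-\tau(T)$. Then $h^{-1}\circ\phi=h_{1,-t}\circ T$
belongs to $\cT$, has $\tau=0$, and sends $M_N$ to $M_{h^*N'}$. Both are in
normal form, so Lemma \ref{nf} gives $h^{-1}\circ\phi=\id$ and $N=h^*N'$.
\end{proof}

\begin{lemma}\label{rot}
If $0\ne N\in\mathcal N$ and $h_{\lambda,t}^*N=N$, then $|\lambda|=1$ and
$t=0$.
\end{lemma}

\begin{proof}
Let $\omega=z^a\bar z^bw^c\bar w^d$ be the monomial of $N$ with
lexicographically least $(b,a,c,d)$. Since $N$ is real, $b\le a$, and so $b<l$.
By (\ref{out}), $(b,d)\ne(0,1)$. Therefore
\[
\varepsilon=1-\tfrac bl-d\ne0.
\]
Let $\alpha\neq0$ and $\beta$ be the coefficients of $\omega$ and
$\omega\bar w$ in $N$. By (\ref{act}), $\omega$ is also the least monomial of
$h_{\lambda,t}^*N$, and only $\omega$ and $\omega\bar w$ contribute to the
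corresponding coefficients $\alpha^*,\beta^*$ of that series. We get
\begin{equation}\label{two}
\alpha^*=\chi_\omega\alpha,\qquad
\frac{\beta^*}{\alpha^*}=|\lambda|^k\,\frac\beta\alpha+\varepsilon t.
\end{equation}
If $h_{\lambda,t}^*N=N$, then $\chi_\omega=1$. As $\omega$ has weight above
$k$, this gives $|\lambda|=1$. The second equation then gives $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $l<\frac k2$, and let $A\circ T$ be an automorphism of $M_N$. Then $T$
sends $M_N$ to the normal form $M_{A^*N}$. By Lemma \ref{nf}, $T=\id$ and
$A^*N=N$. Here $P$ is not invariant under all rotations, so $\dim\Gamma=1$.

Let $l=\frac k2$. Choose $N_0\in\mathcal N$ and $T\in\cT$ sending $M_{N_0}$ to
$M_N$. Since $M$ is not equivalent to $O_k$, we have $N_0\ne0$. By Lemmas
\ref{inv} and \ref{rot}, every automorphism of $M_{N_0}$ is a rotation
$A=(\lambda z,w)$, $|\lambda|=1$. For such an automorphism, the maps $T$ and
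$A^{-1}\circ T\circ A$ send $M_{N_0}$ to the normal forms $M_N$ and $M_{A^*N}$,
and they have the same $\tau$. By Lemma \ref{nf} they coincide, and $A^*N=N$.
So the corresponding automorphism $T\circ A\circ T^{-1}$ of $M_N$ is $A$
itself. Again $\dim H_M\le1$.

In both cases an automorphism is determined by $\lambda$, which is its
derivative along the complex tangent line at the origin.
\end{proof}

The linearity statement of \cite[Proposition 3.1]{K2} refers to particular
normal coordinates for $l=\frac k2$, namely those in which
$N=\sum Z_{ij}(u)z^i\bar z^j$ and
\begin{equation}\label{kol}
Z_{j0}=Z_{l+j,l}=0\quad(j\ge0),\qquad Z_{2l,2l}=Z_{3l,3l}=Z_{2l,2l-1}=0.
\end{equation}
To see that Proposition \ref{lin} covers them, we check that these conditions,
which are clearly $\Gamma$-invariant, define a normal space. Work modulo
$\rho$, and consider separately each space of polynomials $z^a\bar z^bq(u,v)$
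of weight above $k$, with $\min(a,b)<l$ and $q$ homogeneous of degree $n$. By
conjugation we may assume $a\ge b$.

If $b=0$, then (\ref{kol}) says that $v^s$ divides $q$, where $s=4$ for $a=0$
and $s=2$ for $a>0$. These are $\min(s,n+1)$ conditions, and the space contains
the same number of monomials from (\ref{out}) and their conjugates. By the
Vandermonde determinant, a nonzero combination of at most $s$ monomials
$w^c\bar w^{n-c}$ is not divisible by $(w-\bar w)^s$. If $(a,b)=(l,l-1)$, the
only condition is that $q$ has no term $u^{n-1}v$. The only trivial monomial
has $q=\bar w^n$ with $n\geq1$, and it violates this condition. In the other
spaces there are no conditions and no trivial monomials. So in each space
(\ref{kol}) defines a complement to the trivial polynomials.

\section{Classification of local symmetries}

For $l<\frac k2$, let $\kappa$ be the greatest common divisor of the numbers
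$k-2j$ with $a_j\ne0$. Put $m=2\kappa$ if all the quotients $(k-2j)/\kappa$
with $a_j\ne0$ are odd, and $m=\kappa$ otherwise.

\begin{prop}\label{cl}
Let $M\subseteq\C^2$ be a real analytic hypersurface of finite type $k\ge3$ at
the origin. Exactly one of the following holds.
\begin{enumerate}
\item $M$ is equivalent to $O_k$. Then $H_M\cong G$ has dimension three.
\item $M$ is equivalent to a model with $l<\frac k2$. Then
$H_M\cong\R^+\oplus\Z_m$.
\item $M$ is not equivalent to $O_k$, and in normal coordinates it has an
equation $v=\Phi(|z|^2,u)$. Then $H_M\cong S^1$.
\item None of the above holds. Then $H_M$ is a finite cyclic group, possibly
trivial.
\end{enumerate}
In particular, each case is characterized by its group.
\end{prop}

\begin{proof}
Lemma \ref{inv} with $N=N'=0$ shows that the stability group of $O_k$ is $G$.
Suppose that $M$ is not equivalent to $O_k$, and put it in normal form $M_N$.
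Then $H_M$ is given by Proposition \ref{lin}.

The group $\Gamma$ is the product of the dilations $(\delta z,\delta^kw)$,
$\delta>0$, and the subgroup $\Gamma_1$ where $|\lambda|=1$. If $l=\frac k2$,
then $\Gamma_1=S^1$. If $l<\frac k2$, then $\Gamma_1$ is given by
$\lambda^{2j-k}=r=\pm1$ for all $j$ with $a_j\ne0$. This implies
$\lambda^\kappa=\pm1$. All $\lambda$ with $\lambda^\kappa=1$ occur. At least
one of the quotients $(k-2j)/\kappa$ is odd, so those with $\lambda^\kappa=-1$
occur exactly when all the quotients are odd. Hence $\Gamma_1\cong\Z_m$.

If $N=0$, then $l<\frac k2$ and $H_M=\Gamma\cong\R^+\oplus\Z_m$. This applies
in particular to every model with $l<\frac k2$.

Let $N\ne0$. The map $A^*$ multiplies a monomial of weight $\nu>k$ by a number
of modulus $|\lambda|^{\nu-k}$. So $H_M$ is a closed subgroup of $\Gamma_1$,
and is either finite cyclic or the group of all rotations of $z$. The latter
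happens exactly when the equation of $M_N$, solved for $v$, has the form
$v=\Phi(|z|^2,u)$. Finally, groups from different cases are not isomorphic, so
the cases are mutually exclusive.
\end{proof}

For odd $k$ we always have $m=2\kappa$, as in \cite{K2}. For even $k$, the
value $m=\kappa$ given there counts only the automorphisms with $r>0$, and
there may be others. For example, $v=\re(z^3\bar z)$ has $\kappa=2$ and admits
the automorphism $(iz,-w)$ of order four.

\section{Special normal forms}

Following \cite{K2}, a normal form is called special if only linear maps are
needed to decide equivalence. For $l<\frac k2$ every normal form has this
property, by Lemmas \ref{fac} and \ref{nf}. For $l=\frac k2$ we take
$0\ne N\in\mathcal N$ and, in the notation of Lemma \ref{rot}, impose the
single condition
\begin{equation}\label{sp}
\re(\beta/\alpha)=0.
\end{equation}

\begin{prop}
A hypersurface with model $O_k$ which is not equivalent to $O_k$ has a normal
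form $M_N$ with $N\in\mathcal N$ satisfying (\ref{sp}). Every formal
equivalence between two such normal forms is a linear map
$(\lambda z,|\lambda|^kw)$.
\end{prop}

\begin{proof}
Since $\varepsilon$ is real and nonzero, (\ref{two}) shows that (\ref{sp}) is
achieved by applying $h_{1,t}^*$ for a suitable $t$. By Lemma \ref{inv}, an
equivalence between two such normal forms is some $h_{\lambda,t}$. Taking real
parts in the second equation of (\ref{two}) gives $t=0$.
\end{proof}

\end{document}
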